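# Nonparametric specification for non-stationary time series regression over a continuum of bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized likelihood ratio test (GLRT) for time-varying coefficient models with locally stationary regressors and errors, treating the statistic as a process indexed by the bandwidth. Zhou [*Bernoulli* **20** (2014) 78–108] proved asymptotic normality at one bandwidth $b_n$ with $nb_n^4/(\log n)^6\to\infty$. We prove it when $nb_n^{3/2}\to\infty$, under weaker moment and dependence conditions, and show that this bandwidth condition is sharp. We then find the limit law of the GLRT maximized over a continuum of bandwidths, which may run from almost $n^{-2/3}$ to $1/2$. The law is of Darling–Erdős type. A self-centered version of the maximum is asymptotically pivotal and attains the adaptive separation rate $(\sqrt{\log\log n}/n)^{2s/(4s+1)}$ for unknown smoothness $s>1/2$.

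## 1. Introduction

The bandwidth of a nonparametric specification test determines which departures from the null hypothesis it can detect. The smoothness of the departure is rarely known, so one would like to use all bandwidths at once. This paper gives the distribution theory for doing so in the model
$$y_i=\mathbf x_i^\top\beta(t_i)+\varepsilon_i,\qquad t_i=i/n,\quad i=1,\dots,n,\tag{1}$$
where the regressors $\mathbf x_i\in\mathbb R^p$ and the errors $\varepsilon_i$ are non-stationary time series that may depend on each other. For a given function $\beta_0$ we test
$$H_0:\beta(\cdot)=\beta_0(\cdot)\quad\text{against}\quad H_a:\beta(\cdot)\ne\beta_0(\cdot).$$

Fan, Zhang and Zhang [6] introduced the GLRT and proved its asymptotic normality for i.i.d. samples when $b_n\to0$ and $nb_n^{3/2}\to\infty$. Chen and Hong [2] studied related tests for stationary mixing data. For locally stationary data, Theorem 1 of Zhou [19] gives the null distribution of the GLRT when $nb_n^4/(\log n)^6\to\infty$ and $nb_n^{9/2}=O(1)$. For $b_n=n^{-c}$ this means $2/9\le c<1/4$. That theorem assumes 32 moments of the regressors, geometrically decaying dependence of $\mathbf x_i\varepsilon_i$ and a product form for the errors. Zhang and Wu [18] treated an integrated squared error statistic for, at best, $2/11<c<1/3$. For a pure trend, where no random matrix has to be inverted, see [17].

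Maximizing the standardized statistic over bandwidths was proposed in [6] and by Horowitz and Spokoiny [7]. Zhang [16] found the null distribution for a bounded number of bandwidths. Zhou [19] pointed out that the behavior of the GLRT maximized over a wide range was unknown even for i.i.d. data.

Three other results are close to this question. Fan [4] used the Darling–Erdős theorem for the adaptive Neyman test, whose statistic is a maximum of normalized partial sums. Armstrong and Kolesár [1] showed that a kernel estimate at a point, computed from i.i.d. data, behaves like a stationary Gaussian process in $\log b$, and deduced a Gumbel limit. We take that point of view from them, though their statistic is asymptotically linear and ours is degenerate. Imai and Koike [8] gave Gaussian approximations for many bandwidth-dependent $U$-statistics of i.i.d. data and applied them to adaptive goodness-of-fit testing. To our knowledge, the limit law of the maximized GLRT has remained open.

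We prove the following results.

1. The normal limit of [19] holds down to $nb_n^{3/2}\to\infty$, with 14 moments, polynomially decaying dependence and no product form (Theorem 1). After prewhitening, every $0<c<2/3$ is allowed. The conclusion fails at $c=2/3$ (Proposition 2).
2. The GLRT maximized over essentially this whole range has a Gumbel limit with explicit norming constants (Theorem 2).
3. The unknown centering can be removed by subtracting a multiple of the GLRT at bandwidth $n^{-2/3}$. The resulting test has critical values free of nuisance parameters (Theorem 3) and adapts to the smoothness of the alternative (Theorem 4).

The restriction $c<1/4$ in [19] comes from a global coupling of partial sums with a Gaussian process. We avoid that coupling. We expand the inverse design matrix to second order, bound the resulting cubic and quartic forms directly, and split the leading quadratic form into independent pieces. The approach needs more moments of the regressors than the four used in [18], and our results on the maximum need a continuous kernel. We do not treat the semiparametric null hypotheses of [19].

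Section 2 defines the statistics and the time series model. Section 3 gives the null distributions. Section 4 constructs the test and studies its power. Section 5 contains the proofs.

## 2. Preliminaries

### 2.1. The GLRT statistics

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|_q$ for the $\mathcal L^q$ norm of a random element. The kernel $K$ is a symmetric density that vanishes outside $[-1,1]$ and is Lipschitz on $[-1,1]$. It is continuous on $\mathbb R$ exactly when $K(1)=0$.

We use local polynomials of a fixed degree $d\ge0$; the choice in [19] is $d=1$. For a bandwidth $b$ put
$$N=nb,\qquad \phi(u)=(1,u,\dots,u^d)^\top,\qquad K_{ij}=K\Big(\frac{j-i}N\Big),\qquad \phi_{ij}=\phi\Big(\frac{j-i}N\Big).$$
Let $X_j=\mathbf x_j\mathbf x_j^\top$ and $\mathbf e=(I_p,0,\dots,0)$. The fit at $t_i$ to a response vector $v\in\mathbb R^n$ is
$$\hat\beta_i(v)=\mathbf eS_i^{-1}\frac1N\sum_{j=1}^nK_{ij}\,\phi_{ij}\otimes\mathbf x_jv_j,\qquad S_i=\frac1N\sum_{j=1}^nK_{ij}\,\phi_{ij}\phi_{ij}^\top\otimes X_j .$$
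Singular matrices are inverted in the Moore–Penrose sense. Define the smoothing matrix by $(\mathsf H_bv)_i=\mathbf x_i^\top\hat\beta_i(v)$, and let $\tilde y_i=y_i-\mathbf x_i^\top\beta_0(t_i)$. The statistic of [19] is
$$\lambda_n=\frac n2\log\frac{\mathrm{RSS}_0}{\mathrm{RSS}_a},\qquad \mathrm{RSS}_0=|\tilde y|^2,\qquad \mathrm{RSS}_a=|(I-\mathsf H_{b_n})y|^2 .$$
Smoothing $\tilde y$ instead of $y$ removes the bias under $H_0$. This is the prewhitening of [5] and [19, Section 4.2], and it leads to
$$D_n(b)=|\tilde y|^2-|(I-\mathsf H_b)\tilde y|^2 .$$

Let $\Phi=\int\phi\phi^\top K$, and let $K_\circ(u)=(1,0,\dots,0)\Phi^{-1}\phi(u)K(u)$ be the equivalent kernel, which equals $K$ for $d\le1$. Put
$$L=2K_\circ-K_\circ*K_\circ .$$
This function is even, has bounded variation, vanishes outside $[-2,2]$ and integrates to one. It also satisfies $|L(u)-L(0)|\le C|u|$.

### 2.2. Locally stationary time series models

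Let $(\chi_i)_{i\in\mathbb Z}$ be i.i.d. and $\mathcal R_i=(\dots,\chi_{i-1},\chi_i)$. As in [18], we assume
$$\mathbf x_i=\mathbf G(t_i,\mathcal R_i),\qquad \varepsilon_i=e(t_i,\mathcal R_i)$$
for measurable filters $\mathbf G$ and $e$. Put $\mathbf U=\mathbf Ge$ and $U_i=\mathbf x_i\varepsilon_i$.

Let $(\chi_i^*)$ be an independent copy of $(\chi_i)$. For a function $F$ of the innovations, $F^{(l)}$ is obtained by replacing $\chi_l$ with $\chi_l^*$. The dependence measure of Wu [15] is
$$\delta_q(\mathbf G,k)=\sup_t\|\mathbf G(t,\mathcal R_k)-\mathbf G(t,\mathcal R_k)^{(0)}\|_q .$$
Define
$$M(t)=\mathbb E[\mathbf G(t,\mathcal R_0)\mathbf G(t,\mathcal R_0)^\top],\qquad \Lambda(t)=\sum_{h\in\mathbb Z}\operatorname{cov}(\mathbf U(t,\mathcal R_0),\mathbf U(t,\mathcal R_h)),$$
$$\Sigma=M^{-1/2}\Lambda M^{-1/2},\qquad \tau_k=\int_0^1\operatorname{tr}[\Sigma(t)^k]\,dt,\qquad \sigma^2=2\tau_2\int L^2 .$$
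We abbreviate $M_i=M(t_i)$ and $\tilde X_i=X_i-M_i$.

## 3. Asymptotic results

Condition (C) consists of the following assumptions.

- **(C1)** $\sup_t\|\mathbf G(t,\mathcal R_0)\|_{14}<\infty$ and $\sum_k\delta_{14}(\mathbf G,k)<\infty$.
- **(C2)** $M$ is Lipschitz and positive definite on $[0,1]$.
- **(C3)** $\mathbb E\mathbf U(t,\mathcal R_0)=0$, $\sup_t\|\mathbf U(t,\mathcal R_0)\|_4<\infty$, $\|\mathbf U(t,\mathcal R_0)-\mathbf U(t',\mathcal R_0)\|_2\le C|t-t'|$ and $\sum_kk\,\delta_4(\mathbf U,k)<\infty$.
- **(C4)** $\tau_2>0$.
- **(C5)** $\sum_{i,j,k=1}^n|\mathbb E(U_i\otimes\tilde X_j\otimes U_k)|=O(n)$.

The last assumption is a summability condition on third cumulants. It has two simple sufficient conditions.

**Proposition 1.** *Given (C1) and (C3), condition (C5) holds in each of the following cases.*

*(a) $\sum_kk\,\delta_6(\mathbf G,k)<\infty$.*

*(b) $\varepsilon_i=V(t_i,\mathcal R_i)H(t_i,\mathcal R_i)$, where the process $H$ is centered and independent of $(\mathbf G,V)$, and $V$ and $H$ have bounded fourth moments and summable $\delta_4$.*

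Case (b) is the model of [19]. Condition (A) of that paper, with its moment bounds read as uniform in $t$, also contains (C1)–(C4). So it implies condition (C).

### 3.1. The null distribution at one bandwidth

Define
$$J_n(b)=\frac{\sqrt b}{\sigma}\Big\{D_n(b)-\frac{L(0)\tau_1}{b}\Big\}.$$

**Theorem 1.** *Assume condition (C), $H_0$, $b_n\to0$ and $nb_n^{3/2}\to\infty$.*

*(i) $J_n(b_n)\Rightarrow N(0,1)$.*

*(ii) Suppose also that $d=1$, $\beta_0\in\mathcal C^2[0,1]$, $nb_n^{9/2}=O(1)$ and $n^{-1}\sum_i\varepsilon_i^2=\mathcal V+O_{\mathbb P}(n^{-1/3})$ for some $\mathcal V>0$. With $\mu_2=\int u^2K(u)\,du$,*
$$\sqrt{b_n}\Big\{2\lambda_n-\frac{L(0)\tau_1}{b_n\mathcal V}+\frac{nb_n^4\mu_2^2}{4\mathcal V}\int_0^1\beta_0''^\top M\beta_0''\,dt\Big\}\Rightarrow N(0,\sigma^2/\mathcal V^2).\tag{2}$$

Part (ii) is Theorem 1 of [19] under weaker assumptions. Lemma 8 of that paper gives the hypothesis on $\sum\varepsilon_i^2$, with rate $n^{-1/2}$. The variance printed in [19] lacks the factor 2 in $\sigma^2$. The factor is needed, because a standard Gaussian quadratic form with symmetric matrix $A$ has variance $2\operatorname{tr}A^2$.

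The lower bound on the bandwidth cannot be weakened, even for Gaussian white noise.

**Proposition 2.** *Let $p=d=1$, $\mathbf x_i=1$ and $\beta=\beta_0=0$. Let the $\varepsilon_i$ be i.i.d. $N(0,1)$ and $K(u)=\frac34(1-u^2)_+$. If $nb_n$ is an integer and $nb_n^{3/2}\to c\in(1,\infty)$, then the left side of (2) converges to $N(81/(200c),\sigma^2)$.*

### 3.2. The null distribution of the maximum

Let $W$ be the centered stationary Gaussian process with covariance
$$\rho(v)=e^{v/2}\int L(x)L(e^vx)\,dx\Big/\int L^2 .$$
We shall show that $J_n(b)$ behaves like $W(\log b)$. When $K(1)=0$, put
$$\varsigma^2=\int\{L(x)/2+xL'(x)\}^2dx\Big/\int L^2 .$$
For a bandwidth range $[\underline b_n,\bar b_n]$ write $\ell_n=\log(\bar b_n/\underline b_n)$ and $a_n=(2\log\ell_n)^{1/2}$.

**Theorem 2.** *Assume condition (C), $H_0$, $K(1)=0$ and*
$$\bar b_n\le1/2,\qquad \ell_n\to\infty,\qquad n^{2/3}\underline b_n/\log\ell_n\to\infty .\tag{3}$$
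*Then for every $x\in\mathbb R$,*
$$\mathbb P\Big\{a_n\sup_{\underline b_n\le b\le\bar b_n}J_n(b)-a_n^2-\log\frac{\varsigma}{2\pi}\le x\Big\}\to\exp(-e^{-x}).\tag{4}$$

The upper endpoint need not tend to zero. For example, $[n^{-2/3}\log n,1/2]$ satisfies (3). Dependence, non-stationarity and heteroscedasticity enter only through $\tau_1$ and $\tau_2$.

## 4. Tests for locally stationary time series

### 4.1. The test

The centering $L(0)\tau_1/b$ is much larger than the standard deviation of $D_n(b)$, so it must be estimated accurately. The GLRT itself does this at the critical bandwidth
$$b_0=n^{-2/3},$$
since the proofs show that $b_0D_n(b_0)=L(0)\tau_1+O_{\mathbb P}(n^{-1/3})$ under $H_0$.

A rough estimate of $\tau_2$ is enough. Let $\nu=\lfloor n^{1/4}\rfloor$ and $I_a=\{i:(a-1)/\nu<t_i\le a/\nu\}$ for $a=1,\dots,\nu$. Put
$$\hat M_a=\frac1{|I_a|}\sum_{i\in I_a}X_i,\qquad \hat\Lambda_a=\frac1{|I_a|}\sum_{\substack{i,j\in I_a\\|i-j|\le\nu}}\tilde y_i\tilde y_j\mathbf x_i\mathbf x_j^\top,\qquad \hat\tau_2=\frac1\nu\sum_{a=1}^\nu\operatorname{tr}[(\hat M_a^{-1}\hat\Lambda_a)^2].$$
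With $\hat\sigma^2=2\hat\tau_2\int L^2$, define
$$\hat J_n(b)=\frac{\sqrt b}{\hat\sigma}\Big\{D_n(b)-\frac{b_0}bD_n(b_0)\Big\},$$
and set $\hat J_n=+\infty$ if $\hat\sigma=0$. Let $q_\alpha(\ell)$ be the $1-\alpha$ quantile of $\sup_{[0,\ell]}W$. The test rejects $H_0$ when
$$\sup_{\underline b_n\le b\le\bar b_n}\hat J_n(b)>q_\alpha(\ell_n).\tag{5}$$

**Theorem 3.** *Assume condition (C) and $H_0$.*

*(i) Theorems 1(i) and 2 remain true with $\hat J_n$ in place of $J_n$. Under the assumptions of Theorem 2, the test (5) has asymptotic level $\alpha$.*

*(ii) Suppose $K(1)=0$, $\ell_n\ge1$ and $n^{-2/3+\gamma}\le\underline b_n<\bar b_n\le n^{-\gamma}$ for some $\gamma>0$. Then for some $c>0$,*
$$\sup_x\Big|\mathbb P\Big\{\sup_{\underline b_n\le b\le\bar b_n}\hat J_n(b)\le x\Big\}-\mathbb P\Big\{\sup_{[0,\ell_n]}W\le x\Big\}\Big|=O(n^{-c}).$$

*(iii) Part (i) also holds when $\beta_0$ is an unknown constant and $\tilde y$ is the vector of least squares residuals.*

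The critical value depends only on $\alpha$, $K$, $d$ and $\ell_n$. Thus the Wilks phenomenon, which fails for $\lambda_n$ in model (1) by [19], holds for $\hat J_n$ over the whole bandwidth range. Part (ii) is the reason for using $q_\alpha$ rather than the Gumbel quantile.

### 4.2. Local power of the test

Let $\mathcal H(s,R)$ be the class of $f:[0,1]\to\mathbb R^p$ whose derivatives of orders $0,\dots,\lceil s\rceil-1$ are bounded by $R$, the last being Hölder with exponent $s-\lceil s\rceil+1$ and constant $R$. We write $\mathbb P_f$ when $\beta=\beta_0+f$, keeping the law of $(\mathbf x_i,\varepsilon_i)$ fixed.

**Theorem 4.** *Assume condition (C) and $K(1)=0$, and use the range $[n^{-2/3}\log n,1/2]$. For every $s\in(1/2,d+1]$ and $R>0$ there is $A<\infty$ such that*
$$\inf\Big\{\mathbb P_f(\text{(5) rejects}):f\in\mathcal H(s,R),\ \Big(\int_0^1|f|^2\Big)^{1/2}\ge A\Big(\frac{\sqrt{\log\log n}}n\Big)^{2s/(4s+1)}\Big\}\to1 .$$

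The test uses neither $s$ nor $R$. The rate is Ingster's minimax rate [9] with the iterated logarithm that Spokoiny [13] showed to be unavoidable for adaptive tests in Gaussian white noise. For comparison, Proposition 2 of [19] concerns $s=2$ and a bandwidth tuned to that value.

## 5. Proofs

We assume condition (C), except in the proof of Proposition 1. Throughout, $n$ is large and $b_0\le b\le1/2$, so $N\ge n^{1/3}$. Constants $c,C$ do not depend on $n$, $b$ or the time indices. Put
$$\omega=(b_0/b)^{1/2}=n^{1/6}N^{-1/2}\le1,\qquad\text{so that}\qquad \sqrt b\,nN^{-2}=\omega^3 .$$

Let $F,F'$ be functions of $\mathcal R_n$. The martingale differences of $F$ are $\mathbb E(F-F^{(l)}\mid\mathcal R_l)$. Burkholder's inequality and orthogonality therefore give
$$\|F-\mathbb EF\|_r^{r\wedge2}\le C\sum_l\|F-F^{(l)}\|_r^{r\wedge2},\qquad r>1,\tag{6}$$
$$|\operatorname{cov}(F,F')|\le\sum_l\|F-F^{(l)}\|_r\|F'-F'^{(l)}\|_{r'},\qquad 1/r+1/r'\le1 .\tag{7}$$

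An *array* is a family $\xi=(\xi_i)_{i=1}^n$ of centered real variables with $\xi_i$ a function of $\mathcal R_i$. Put $\delta_q(\xi,k)=\max_i\|\xi_i-\xi_i^{(i-k)}\|_q$ and $\Theta_q(\xi)=\sum_k\delta_q(\xi,k)$. The coordinates of $(U_i)$ have bounded $\Theta_4$, and the entries of $(\tilde X_i)$ have bounded $\Theta_7$. A multilinear form is *banded* if its coefficients vanish unless all indices are within $2N$ of one another.

Parts (a) and (b) of the first lemma are standard; see Wu [15] and Liu and Wu [11]. Part (c) iterates their coupling argument.

**Lemma 1.** *Let $\xi,\eta$ be arrays and let the coefficients $a$ be deterministic.*

*(a) For $q\ge2$, $\|\sum a_i\xi_i\|_q\le C\Theta_q(\xi)|a|$.*

*(b) We have $\sum_j|\mathbb E\xi_i\eta_j|\le\Theta_2(\xi)\Theta_2(\eta)$. For $q,q'\ge4$ and $1/r=1/q+1/q'$,*
$$\Big\|\sum a_{ij}(\xi_i\eta_j-\mathbb E\xi_i\eta_j)\Big\|_r\le C\Theta_q(\xi)\Theta_{q'}(\eta)|a| .$$

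*(c) Let $\xi,\eta$ be coordinates of $(U_i)$ and $\zeta,\zeta'$ entries of $(\tilde X_i)$. Banded forms with coefficients bounded by one satisfy*
$$\Big\|\sum a_{ijk}\xi_i\eta_j\zeta_k\Big\|_1\le C(n+n^{9/14}N),\qquad \Big\|\sum a_{ijkh}\xi_i\eta_j\zeta_k\zeta'_h\Big\|_1\le C(nN+n^{11/14}N^{23/14}).$$

*Proof.* Part (a) follows from (6) and Young's convolution inequality. The first claim of (b) follows from (7). For the bilinear form $\Psi$, Hölder's inequality and (a) give
$$\|\Psi-\Psi^{(l)}\|_r\le C\Theta_{q'}(\eta)\sum_i\delta_q(\xi,i-l)|a_{i\cdot}|+C\Theta_q(\xi)\sum_j\delta_{q'}(\eta,j-l)|a_{\cdot j}| .$$
Now (6) and Young's inequality complete (b).

For (c), consider banded forms $\Psi$ of degree $k\le4$ with coefficients bounded by one. Each factor has bounded $\Theta_q$ for an assigned $q\in\{4,7\}$, and at most two factors have $q=4$. Measure $\Psi$ in $\mathcal L^r$, where $1/r$ is the sum of the $1/q$. Call $\Psi$ *local* if its indices lie in an interval of at most $4N+1$ integers. By (a) and (b), local forms of degree $k\le2$ have norm at most $C\pi_k$, where $\pi_1=N^{1/2}$ and $\pi_2=N$.

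Suppose the indices of $\Psi$ lie in an interval $I$. Expand $\Psi-\Psi^{(l)}$ by replacing one factor at a time. Each difference $\xi_i-\xi_i^{(l)}$ multiplies a local form of degree $k-1$, some of whose factors may have $\chi_l$ replaced. These factors are arrays with respect to the i.i.d. sequence $(\chi_i,\chi_i^*)$ and have the same dependence measures as before. The bound for degree $k-1$ therefore applies, and
$$\|\Psi-\Psi^{(l)}\|_r\le C\pi_{k-1}d_l,\qquad \sup_ld_l\le C,\qquad\sum_ld_l\le C|I| .\tag{8}$$
Here $d_l$ is the sum over the factors of $\sum_{i\in I}\delta_q(\cdot,i-l)$. By (6),
$$\|\Psi-\mathbb E\Psi\|_r\le C|I|^{1/(r\wedge2)}\pi_{k-1}.\tag{9}$$
Next write $\Psi=\sum_i\xi_i\Psi_i$ with $\Psi_i$ local of degree $k-1$. Applying (7) to each term and (8) to $\Psi_i$ gives
$$|\mathbb E\Psi|\le C|I|\pi_{k-2}.\tag{10}$$

For $k=3$ we have $1/r\le9/14$, so (9) and (10) allow $\pi_3=N^{23/14}$. Now take $|I|=n$. The cubic bound follows from (9) and (C5). The quartic bound follows from (9) and (10) with $1/r=11/14$. ∎

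Put $Y_i=M_i^{-1/2}U_i$. By (C2), its filter $\mathbf Y=M^{-1/2}\mathbf U$ also satisfies (C3), and its long-run covariance is $\Sigma$.

**Lemma 2.** *The function $\Sigma$ is Hölder with exponent $1/2$. If $I\subset\{1,\dots,n\}$ is an interval, $|w(h)|\le C$ and $|w(h)-w(0)|\le C|h|/h_0$, then*
$$\frac1{|I|}\sum_{j,k\in I}w(k-j)\,\mathbb EY_jY_k^\top=\frac{w(0)}{|I|}\sum_{j\in I}\Sigma(t_j)+O(n^{-1/3}+h_0^{-1}+|I|^{-1}).$$
*The same statements hold for $(U,\Lambda)$ in place of $(Y,\Sigma)$.*

*Proof.* Let $c_h(t)=\mathbb E\mathbf Y(t,\mathcal R_0)\mathbf Y(t,\mathcal R_h)^\top$. By (7) and (C3), both $|c_h(t)|$ and $|\mathbb EY_jY_{j+h}^\top|$ are bounded by numbers $\gamma_h$ with $\sum_h(1+|h|)\gamma_h<\infty$. In particular $\sum_{|h|>x}\gamma_h\le C/x$. The Lipschitz property in (C3) gives
$$|\Sigma(t)-\Sigma(t')|\le C\sum_h\min(|t-t'|,\gamma_h)\le C|t-t'|^{1/2},$$
$$\sum_k|\mathbb EY_jY_k^\top-c_{k-j}(t_j)|\le C\sum_h\min(|h|/n,\gamma_h)\le Cn^{-1/3}.$$
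Replacing $w(h)$ by $w(0)$ costs $O(h_0^{-1})$. Extending the sum to all $k\in\mathbb Z$ costs at most $C|I|^{-1}\sum_h|h|\gamma_h$. ∎

We now set up uniformity in $b$. Let $\mathcal B_n=[b_0,1/2]$ if $K(1)=0$, and $\mathcal B_n=\{b_0,b_n\}$ otherwise. A *cell* is a single point of $\mathcal B_n$ or an interval $[b,2b]\subset\mathcal B_n$. In bounds for a cell, $b$, $N$ and $\omega$ may be evaluated at any of its points.

A dot denotes differentiation in $\log b$. If $F$ is absolutely continuous in $\log b$ on an interval of logarithmic length $\ell\ge\log2$, the fundamental theorem of calculus applied to $|F|^q$ gives
$$\mathbb E\sup_b|F|^q\le C\ell\,\operatorname*{ess\,sup}_b\big(\|F\|_q^q+\|F\|_q^{q-1}\|\dot F\|_q\big),\qquad q\ge1 .\tag{11}$$
When $K(1)=0$, the functions $u^kK(u)$ and $L(u)$ are Lipschitz with compact support. Their values at $u=h/(nb)$ are then Lipschitz in $\log b$, uniformly in $h$ and $n$.

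Define
$$A_i=(\mathbb ES_i)^{-1},\qquad\Delta_i=S_i-\mathbb ES_i,\qquad T_i=\frac1N\sum_jK_{ij}\,\phi_{ij}\otimes U_j .$$

**Lemma 3.** *We have $|A_i|\le C$, and $|\dot A_i|\le C$ if $K(1)=0$. On each cell,*
$$\big\|\sup_b|\Delta_i|\big\|_7+\big\|\sup_b|T_i|\big\|_4\le CN^{-1/2}.$$
*The event $\Omega_n=\{|A_i\Delta_i|\le1/2\text{ for all }i\text{ and all }b\in\mathcal B_n\}$ has probability $1-O(n^{-1/6})$.*

*Proof.* Since $b\le1/2$, at least one half of the window around $t_i$ lies in $[0,1]$. Hence $N^{-1}\sum_jK_{ij}\phi_{ij}\phi_{ij}^\top$ dominates $\int_0^1\phi\phi^\top K$ or $\int_{-1}^0\phi\phi^\top K$, up to $O(1/N)$. Both are positive definite, so (C2) bounds $A_i$. The derivative of $\mathbb ES_i$ is bounded, which bounds $\dot A_i$.

The moment bounds follow from Lemma 1(a) and (11). Markov's inequality and a sum over $i$ and over dyadic cells give $\mathbb P(\Omega_n^c)\le Cn(nb_0)^{-7/2}=Cn^{-1/6}$. ∎

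The leading term of $J_n$ is
$$Z(b)=\frac1{\sigma\sqrt{nN}}\sum_{j,k}L\Big(\frac{j-k}N\Big)(Y_j^\top Y_k-\mathbb EY_j^\top Y_k).$$
By Lemma 1(b), $\|Z(b)\|_2\le C$, and also $\|\dot Z(b)\|_2\le C$ if $K(1)=0$.

**Lemma 4.** *Under $H_0$, on each cell,*
$$\mathbb E\Big[1_{\Omega_n}\sup_b|J_n(b)-Z(b)|\Big]\le C(b^{1/4}+\omega).$$

*Proof. Step 1: reduction to a quadratic form.* Write $\hat\beta_i=\hat\beta_i(\varepsilon)$ and $g_{ki}=\mathbf e(-A_i\Delta_i)^kA_iT_i$. Then
$$D_n=\sum_i(2U_i^\top\hat\beta_i-\hat\beta_i^\top X_i\hat\beta_i).$$
On $\Omega_n$ the Neumann series gives $|\hat\beta_i-\sum_{k<h}g_{ki}|\le C|\Delta_i|^h|T_i|$ for $0\le h\le3$. Hence $D_n=Q+\Psi_3+\Psi_4+\mathrm{Rem}$, where
$$\begin{aligned}
Q&=\sum_i(2U_i^\top g_{0i}-g_{0i}^\top M_ig_{0i}),\\
\Psi_3&=\sum_i(2U_i^\top g_{1i}-g_{0i}^\top\tilde X_ig_{0i}-2g_{0i}^\top M_ig_{1i}),\\
\Psi_4&=\sum_i(2U_i^\top g_{2i}-2g_{0i}^\top\tilde X_ig_{1i}),\\
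|\mathrm{Rem}|&\le C\sum_i(|U_i||\Delta_i|^3|T_i|+|X_i||\Delta_i|^2|T_i|^2).
\end{aligned}$$
Since $2/4+3/7<1$, Hölder's inequality and Lemma 3 give $\mathbb E[1_{\Omega_n}\sup_b\sqrt b\,|\mathrm{Rem}|]\le C\omega^3$.

The terms $\Psi_3$ and $\Psi_4$ are sums of boundedly many forms of the types in Lemma 1(c). Their coefficients are $O(N^{-2})$ and $O(N^{-3})$, respectively. For the term containing $M_i$, this follows by first summing over the $O(N)$ relevant values of $i$. When $K(1)=0$, the derivatives of the coefficients have the same orders. Lemma 1(c) and (11) with $q=1$ give
$$\mathbb E\sup_b\sqrt b\,|\Psi_3|\le C(\omega^3+n^{1/7}N^{-1/2})\le C\omega,$$
$$\mathbb E\sup_b\sqrt b\,|\Psi_4|\le C\{\omega^3+(n/N^3)^{2/7}\}\le C\omega .$$

*Step 2: the coefficients of $Q$.* Write $g_{0i}=\sum_jP_{ij}U_j$. Then $Q=\sum_{j,k}U_j^\top C_{jk}U_k$ with
$$C_{jk}=P_{jk}+P_{kj}^\top-\sum_iP_{ij}^\top M_iP_{ik}.$$
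For $N<i\le n-N$ we have $\mathbb ES_i=\Phi\otimes M_i+O(b+N^{-1})$. For these $i$,
$$NP_{ij}=K_\circ((j-i)/N)M_i^{-1}+O(b+N^{-1}).$$
Let $Q^0$ be the form with coefficients $C^0_{jk}=N^{-1}L((j-k)/N)M_j^{-1/2}M_k^{-1/2}$, so that $\sqrt b\,(Q^0-\mathbb EQ^0)=\sigma Z(b)$. Both forms are banded with coefficients $O(1/N)$. A Riemann sum for $K_\circ*K_\circ$ shows that
$$C_{jk}-C^0_{jk}=O\{N^{-1}(b+N^{-1})\}\qquad\text{for }3N<j\le n-3N .$$
Only $O(N)$ values of $j$ are excluded, and $N^{-1}\le\sqrt b$. Lemma 1(b) therefore gives
$$|\mathbb E(Q-Q^0)|\le C(1+nN^{-2}),\qquad \|\sqrt b\,(Q-\mathbb EQ)-\sigma Z(b)\|_2\le C\sqrt b .\tag{12}$$
When $K(1)=0$, the derivative of the last difference is bounded in $\mathcal L^2$, again by Lemma 1(b). By (11) with $q=2$, its supremum over the cell has $\mathcal L^2$ norm $O(b^{1/4})$.

Finally, Lemma 2 gives $\mathbb EQ^0=b^{-1}\{L(0)\tau_1+O(n^{-1/3})\}$, and $b^{-1/2}n^{-1/3}=\omega$. Adding the bounds proves the lemma. ∎

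We next split $Z$ into independent pieces. Let $m=\lfloor n^{1/12}\rfloor$ and $\tilde Y_i=\mathbb E(Y_i\mid\chi_{i-m},\dots,\chi_i)$. For $1\le r\le n/m^2$ put
$$\mathcal I_r=\{(r-1)m^2+m+1,\dots,rm^2\},\qquad\zeta_r=\frac1m\sum_{i\in\mathcal I_r}\tilde Y_i .$$
The vectors $\zeta_r$ are independent and centered, and $\|\zeta_r\|_4\le C$ by Lemma 1(a).

Divide the values of $r$ into $g$ consecutive groups whose sizes differ by at most one. For $a=1,\dots,g$ let
$$Z_{g,a}(b)=\frac{m^2}{\sigma\sqrt{nN}}\sum_{r\ne r'\text{ in group }a}L\Big(\frac{(r-r')m^2}N\Big)\zeta_r^\top\zeta_{r'},\qquad Z_g=\sum_{a=1}^gZ_{g,a}.$$
The processes $Z_{g,1},\dots,Z_{g,g}$ are independent and centered.

**Lemma 5.** *Let $1\le g\le n^{1/3}$ and $b_0\le b'\le b\le1/2$.*

*(a) $\|Z(b)-Z_g(b)\|_2\le C\{n^{-1/24}+\sqrt{(g-1)b}\}$.*

*(b) $\|Z_{g,a}(b)\|_4\le Cg^{-1/2}$. If $K(1)=0$, the same bound holds for $\dot Z_{g,a}(b)$.*

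*(c) $\mathbb EZ_g(b)Z_g(b')=\rho(\log(b/b'))+O(n^{-1/24}+b^{1/2}+gb)$.*

*Proof.* (a) Conditioning on one more innovation at a time gives $\|Y_i-\tilde Y_i\|_4\le\sum_{k>m}\delta_4(Y,k)\le C/m$. By Jensen's inequality, $\delta_4(\tilde Y,k)\le\delta_4(Y,k)$. Hence
$$\Theta_4(Y-\tilde Y)\le C\sum_k\min\{\delta_4(Y,k),m^{-1}\}\le Cm^{-1/2}.\tag{13}$$
By Lemma 1(b), replacing $Y$ by $\tilde Y$ in $Z$ costs $O(m^{-1/2})$ in $\mathcal L^2$.

The resulting variable and $Z_g$ are both centered quadratic forms in $\tilde Y$. Leave out their common factor $(\sigma\sqrt{nN})^{-1}$. The squared differences of their coefficients then sum to at most a constant times:

- $(n/m+m^2)N$, over pairs with an index outside all blocks;
- $nm^2$, over pairs in one block;
- $(g-1)N^2$, over pairs in different groups;
- $n\sum_h\sup_{|x-h|\le m^2}|L(x/N)-L(h/N)|^2\le Cnm^2$, over the remaining pairs.

The last bound uses the bounded variation of $L$. Dividing by $nN$ and applying Lemma 1(b) proves (a).

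(b) Two applications of Burkholder's inequality, together with independence, give
$$\Big\|\sum_{r'<r}a_{rr'}\zeta_r^\top\zeta_{r'}\Big\|_4^2\le C\sum_r\|\zeta_r\|_4^2\Big\|\sum_{r'<r}a_{rr'}\zeta_{r'}\Big\|_4^2\le C|a|^2 .$$
A group has $O(nN/(gm^4))$ nonzero coefficients, each of size $O(m^2/\sqrt{nN})$. The same is true of their derivatives.

(c) By (13), Lemma 1(a) and Lemma 2, the matrix $\Sigma_r=\operatorname{cov}(\zeta_r)$ equals $\Sigma(rm^2/n)+O(m^{-1/2})$. With $N'=nb'$,
$$\mathbb EZ_g(b)Z_g(b')=\frac{2m^4}{\sigma^2n\sqrt{NN'}}\sum L\Big(\frac{(r-r')m^2}N\Big)L\Big(\frac{(r-r')m^2}{N'}\Big)\operatorname{tr}(\Sigma_r\Sigma_{r'}),$$
where the sum is over $r\ne r'$ in a common group. There are $O(nN'/m^4)$ nonzero terms. In each of them,
$$\operatorname{tr}(\Sigma_r\Sigma_{r'})=\operatorname{tr}[\Sigma(rm^2/n)^2]+O(m^{-1/2}+b^{1/2}).$$
The restriction to a common group matters only for a fraction $O(gb)$ of the values of $r$. For the other values, bounded variation gives
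$$\frac{m^2}{\sqrt{NN'}}\sum_{h\ne0}L\Big(\frac{hm^2}N\Big)L\Big(\frac{hm^2}{N'}\Big)=\rho(\log(b/b'))\int L^2+O(n^{-1/6}).$$
The remaining average over $r$ is a Riemann sum for $\tau_2$. Since $\sigma^2=2\tau_2\int L^2$, (c) follows. ∎

We need some properties of $W$. With a two-sided Brownian motion $\mathbb B$, it can be written as
$$W(u)=\Big(\int L^2\Big)^{-1/2}\int e^{-u/2}L(e^{-u}x)\,d\mathbb B(x).$$
Since $L$ is bounded with compact support, $|\rho(v)|\le Ce^{-|v|/2}$. If $K(1)=0$, the integrand is continuously differentiable in $u$ as an element of $L^2(\mathbb R)$. So $W$ has absolutely continuous paths, $\mathbb EW'(u)^2=\varsigma^2$, and $\rho(v)=1-\varsigma^2v^2/2+o(v^2)$. Moreover $\varsigma>0$, because $L/2+xL'=0$ has no nonzero bounded solution.

**Lemma 6.** *Let $b_0\le\bar b\le1/2$.*

*(a) Let $b_1,\dots,b_k\in[b_0,\bar b]$, and let $h\in\mathcal C^3(\mathbb R^k)$ have all partial derivatives of orders one to three bounded by $B$. Then*
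$$|\mathbb Eh(Z(b_1),\dots,Z(b_k))-\mathbb Eh(W(\log b_1),\dots,W(\log b_k))|\le CBk^3\bar b^{1/16}.$$

*(b) Let $K(1)=0$, $\underline b\ge b_0$ and $\ell=\log(\bar b/\underline b)\ge1$. The Lévy distance between the laws of $\sup_{[\underline b,\bar b]}Z$ and $\sup_{[0,\ell]}W$ is at most $C\ell^6\bar b^{1/208}$.*

*Proof.* (a) Take $g=\lfloor\bar b^{-1/2}\rfloor$, and note that $n^{-1/24}\le\bar b^{1/16}$. By Lemma 5(a), replacing $Z$ by $Z_g$ costs $CBk\bar b^{1/16}$.

Next use Lindeberg's method: replace the $g$ independent summands, one at a time, by independent Gaussian vectors with the same covariances. Taylor's formula and Lemma 5(b) bound the total cost by $CBk^3g^{-1/2}$.

Finally, Gaussian interpolation bounds the difference between the expectations of $h$ under two centered Gaussian laws by $Bk^2/2$ times the largest difference of their covariances. By Lemma 5(c), that difference is $O(\bar b^{1/16})$.

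(b) Let $\eta\in(0,1)$. Choose a grid in $\log b$ with mesh at most $\eta^3/\ell$ and with $k\le C\ell^2\eta^{-3}$ points. By the Cauchy–Schwarz inequality, the squared oscillation of $Z$ on any grid interval is at most $(\eta^3/\ell)\int\dot Z^2\,d\log b$. This bound has expectation $O(\eta^3)$. So the supremum exceeds the grid maximum by more than $\eta$ with probability $O(\eta)$. The same holds for $W$.

Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. Apply (a) to $h(z)=\prod_j\psi((z_j-x)/\eta)$, for which $B\le C\eta^{-3}$. This gives
$$\mathbb P(\sup Z\le x)\le\mathbb P(\sup W\le x+2\eta)+C\eta+C\ell^6\eta^{-12}\bar b^{1/16},$$
and the same inequality with $Z$ and $W$ exchanged. Take $\eta=\bar b^{1/208}$. ∎

The last two lemmas describe the effect of a signal $f$. Put $F_i=\mathbf x_i^\top f(t_i)$, $|f|_n^2=n^{-1}\sum_i|f(t_i)|^2$ and
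$$\Xi(b)=|(I-\mathsf H_b)(\varepsilon+F)|^2-|(I-\mathsf H_b)\varepsilon|^2 .$$

**Lemma 7.** *Let $s\le d+1$ and $b\in\mathcal B_n$. Uniformly over $f\in\mathcal H(s,R)$, there are deterministic numbers $0\le\bar\Xi(b)\le Cnb^{2s}$ with*
$$\mathbb E[1_{\Omega_n}|\Xi(b)-\bar\Xi(b)|]\le C(\sqrt n\,b^s+b^{s-1}+nb^{2s}N^{-1/2}).$$
*If $d=1$, $s=2$, $f\in\mathcal C^2[0,1]$ is fixed and $b\to0$, then*
$$\bar\Xi(b)=\frac{nb^4\mu_2^2}4\int_0^1f''^\top Mf''\,dt+o(nb^4).$$

*Proof.* Let $r_{ij}$ be the remainder at $t_j$ in the Taylor expansion of $f$ about $t_i$ of degree $\lceil s\rceil-1$. Then $|r_{ij}|\le Cb^s$ for $|i-j|\le N$. Put
$$R_i=\frac1N\sum_jK_{ij}\,\phi_{ij}\otimes X_jr_{ij},\qquad B_i=\mathbf eS_i^{-1}R_i,\qquad\bar B_i=\mathbf eA_i\mathbb ER_i,\qquad\bar\Xi=\sum_i\bar B_i^\top M_i\bar B_i .$$
We have $|\bar B_i|\le Cb^s$. On $\Omega_n$ the fit reproduces polynomials of degree $d$, so $\hat\beta_i(F)=f(t_i)+B_i$. With $\hat\beta_i=\hat\beta_i(\varepsilon)$ as before,
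$$\Xi=\sum_iB_i^\top X_iB_i-2\sum_i(U_i-X_i\hat\beta_i)^\top B_i .\tag{14}$$

Let $v_i=R_i-\mathbb ER_i-\Delta_iA_i\mathbb ER_i$. This is a linear form in $\tilde X$ with coefficients $O(b^s/N)$, so $\|v_i\|_7\le Cb^sN^{-1/2}$. On $\Omega_n$ we have $B_i-\bar B_i=\mathbf eS_i^{-1}v_i$, and hence
$$|B_i-\bar B_i|\le C|v_i|,\qquad|B_i-\bar B_i-\mathbf eA_iv_i|\le C|\Delta_i||v_i| .$$
By the first inequality and Lemma 1(a), the first sum in (14) differs from $\bar\Xi$ by $O(nb^{2s}N^{-1/2})$ in $\mathcal L^1$ on $\Omega_n$. The second sum equals
$$\sum_i(U_i-M_ig_{0i})^\top\bar B_i+\sum_i(U_i^\top\mathbf eA_iv_i-g_{0i}^\top\tilde X_i\bar B_i)+\mathrm{Rem},$$
where
$$|\mathrm{Rem}|\le C\sum_i\{|U_i||\Delta_i||v_i|+|X_i||T_i|(|v_i|+b^s|\Delta_i|)\}.$$
The first term is linear in $U$ with coefficients $O(b^s)$, so it is $O(\sqrt n\,b^s)$ in $\mathcal L^2$. The second is a banded bilinear form with coefficients $O(b^s/N)$. By Lemma 1(b) it is $O(nb^s/N)=O(b^{s-1})$ in $\mathcal L^1$. Hölder's inequality gives the same bound for the remainder.

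In the special case, Taylor's formula gives $\bar B_i=\mu_2b^2f''(t_i)/2+o(b^2)$ uniformly for $N<i\le n-N$. The other indices contribute $O(Nb^4)$ to $\bar\Xi$. ∎

**Lemma 8.** *There is an event $\Omega_n'$, depending only on the regressors and of probability $1-O(n^{-1/4})$, such that under $\mathbb P_f$, uniformly over $\sup|f|\le R$,*
$$\|1_{\Omega_n'}(\hat\sigma-\sigma)\|_2\le C(n^{-1/8}+n^{1/4}|f|_n).$$

*Proof.* By Lemma 1(a) and (C2), $\|\hat M_a-\mathbb E\hat M_a\|_2^2\le C\nu/n$ and $|\mathbb E\hat M_a-M(a/\nu)|\le C/\nu$. So the event $\Omega'_n=\{\max_a|\hat M_a-M(a/\nu)|\le n^{-1/8}\}$ has the stated probability.

When $f=0$, Lemmas 1(b) and 2 give $\|\hat\Lambda_a-\Lambda(a/\nu)\|_2\le Cn^{-1/8}$. In general $\mathbf x_i\tilde y_i=U_i+X_if(t_i)$. By Hölder's inequality, this changes $\hat\Lambda_a$ by at most $C\nu|I_a|^{-1}\sum_{i\in I_a}|f(t_i)|$ in $\mathcal L^2$.

On $\Omega_n'$,
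$$\hat\tau_2^{1/2}=\Big(\frac1\nu\sum_a|\hat M_a^{-1/2}\hat\Lambda_a\hat M_a^{-1/2}|^2\Big)^{1/2},\qquad \tau_2^{1/2}=\Big(\frac1\nu\sum_a|\Sigma(a/\nu)|^2\Big)^{1/2}+O(\nu^{-1/2}).$$
The triangle inequality and Jensen's inequality finish the proof. ∎

**Proof of Proposition 1.** (a) Let $\delta(k)=\delta_3(\tilde X,k)+\delta_3(U,k)$ and $\gamma_h=\sum_l\delta(l)\delta(l+h)$. Then $\sum_{h\ge0}(1+h)\gamma_h\le C$. Among any three indices, the smallest or the largest has distances $h\le h'\le2h$ to the other two. Apply (7) to the factor at that index and the product of the other two factors. The third moment is then at most $C(\gamma_h+\gamma_{h'})$. Summing over the index, $h$ and $h'$ gives $O(n)$.

(b) With $V_i=V(t_i,\mathcal R_i)$ and $H_i=H(t_i,\mathcal R_i)$, each entry of the third moment is $\mathbb E(H_iH_k)$ times the covariance of an entry of $X_j$ with an entry of $V_iV_k\mathbf x_i\mathbf x_k^\top$. By (7) with exponents $7$ and $14/9$, these covariances are absolutely summable in $j$, uniformly in $i$ and $k$. By Lemma 1(b), $\sum_{i,k}|\mathbb EH_iH_k|=O(n)$. ∎

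**Proof of Theorem 1.** Here $\omega\to0$. Part (i) follows from Lemma 4 and from Lemma 6(a) with $k=1$ and $\bar b=b_n$.

For (ii), write $b=b_n$ and apply Lemma 7 with $f=\beta_0$ and $s=2$. Its error bound is $o(b^{-1/2})$ because $nb^{9/2}=O(1)$. Thus
$$\mathrm{RSS}_0-\mathrm{RSS}_a=D_n(b)-\Xi(b)=D_n(b)-\frac{nb^4\mu_2^2}4\int_0^1\beta_0''^\top M\beta_0''\,dt+o_{\mathbb P}(b^{-1/2}).$$
This is $O_{\mathbb P}(1/b)$. Expanding the logarithm gives
$$2\lambda_n=\frac{\mathrm{RSS}_0-\mathrm{RSS}_a}{\mathcal V}+O_{\mathbb P}\Big(\frac1{n^{1/3}b}+\frac1{nb^2}\Big).$$
After multiplication by $\sqrt b$, the error is $O_{\mathbb P}(\omega+\omega^3)$. Now apply (i). ∎

**Proof of Proposition 2.** Here $\tau_1=\tau_2=\mathcal V=1$ and $D_n=Q$. By (12) and Lemma 6(a), $\sqrt b\,(Q-\mathbb EQ)\Rightarrow N(0,\sigma^2)$.

We have $\mathbb EQ=\sum_i(2P_{ii}-\sum_jP_{ij}^2)$. For $N<i\le n-N$, symmetry gives $P_{ij}=K_{ij}/\sum_hK(h/N)$. By the trapezoidal rule, the $i$th summand is then $L(0)/N+O(N^{-3})$, with $L(0)=9/10$. The other $O(N)$ summands are $O(1/N)$. Hence $\mathbb EQ=L(0)/b+O(1)$.

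Since $\mathrm{RSS}_0=n+O_{\mathbb P}(\sqrt n)$, we get $2\lambda_n=Q+Q^2/(2n)+o_{\mathbb P}(b^{-1/2})$. Finally, $\sqrt b\,Q^2/(2n)\to L(0)^2/(2c)=81/(200c)$ in probability. ∎

**Proof of Theorem 2.** We use Theorem 8.2.7 of Leadbetter, Lindgren and Rootzén [10]. It concerns a centered stationary Gaussian process whose covariance satisfies $\rho(v)=1-\varsigma^2v^2/2+o(v^2)$ at zero and $\rho(v)\log v\to0$ at infinity. With $a=(2\log\ell)^{1/2}$, it states that
$$\mathbb P\Big\{a\sup_{[0,\ell]}W-a^2-\log\frac\varsigma{2\pi}\le x\Big\}\to\exp(-e^{-x})\qquad(\ell\to\infty).\tag{15}$$
Both hypotheses were checked before Lemma 6.

Split the range at $b^*=\bar b_n\exp\{-(\log\ell_n)^{3/2}\}$. Note that $b^*$ tends to zero faster than any power of $1/\ell_n$.

On $[\underline b_n,b^*]$, summing Lemma 4 over dyadic cells and using (3) gives
$$\sup|J_n-Z|=O_{\mathbb P}\{(b^*)^{1/4}+(b_0/\underline b_n)^{1/2}\}=o_{\mathbb P}(1/a_n).$$
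Let $\ell^*=\ell_n-(\log\ell_n)^{3/2}$. By Lemma 6(b), the Lévy distance between the laws of $\sup_{[\underline b_n,b^*]}Z$ and $\sup_{[0,\ell^*]}W$ is $o(1/a_n)$. Also $a_n^2-2\log\ell^*\to0$. So (15) yields (4) for the supremum over $[\underline b_n,b^*]$.

The interval $[b^*,\bar b_n]$ has logarithmic length $(\log\ell_n)^{3/2}$. On it, Lemma 4 gives $\sup|J_n-Z|=O_{\mathbb P}(1)$. Lemma 5 with $g=1$ and (11) give
$$\mathbb E\sup|Z-Z_1|^2\le Cn^{-1/24}\log n,\qquad\mathbb E\sup|Z_1|^4\le C(\log\ell_n)^{3/2}.$$
Hence $\sup_{[b^*,\bar b_n]}|J_n|=O_{\mathbb P}\{(\log\ell_n)^{3/8}\}=o_{\mathbb P}(a_n)$. The supremum over $[\underline b_n,b^*]$ is $a_n+o_{\mathbb P}(1)$, so it equals the overall supremum with probability tending to one. ∎

**Proof of Theorem 3.** When $\hat\sigma>0$, the centering terms cancel exactly:
$$\hat J_n(b)=\frac\sigma{\hat\sigma}\{J_n(b)-\omega J_n(b_0)\}.\tag{16}$$
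By Lemma 4, $\mathbb E[1_{\Omega_n}|J_n(b_0)|]\le C$.

(i) In Theorem 1 we have $\omega\to0$. Under (3) we have $\sup_b\omega=o(1/a_n)$, and Lemma 8 gives $a_n^2(\hat\sigma-\sigma)\to0$ in probability. So (16) transfers both limits. The claim about the level follows from (4) and (15).

(ii) On $[\underline b_n,\bar b_n]$, Lemma 4 and (11) give
$$\mathbb E\big[1_{\Omega_n}\sup_b|J_n(b)-\omega J_n(b_0)-Z(b)|\big]\le Cn^{-\gamma/4},\qquad\mathbb E\sup_bZ(b)^2\le C\log n .$$
By (16), Lemma 8 and Markov's inequality, $\mathbb P(\sup|\hat J_n-Z|>n^{-c'})=O(n^{-c'})$ for some $c'>0$. Together with Lemma 6(b), this bounds the Lévy distance between the two laws in (ii) by a negative power of $n$.

Theorem 2.1 of Chernozhukov, Chetverikov and Kato [3] states that a separable centered Gaussian process with unit variances and a finite supremum satisfies
$$\sup_x\mathbb P(|\sup W-x|\le\eta)\le4\eta(1+\mathbb E\sup W).$$
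By (11), $\mathbb E\sup_{[0,\ell_n]}W\le C\sqrt{\log n}$. The bound on the Lévy distance therefore gives (ii).

(iii) Let $\theta$ be the true constant and $\hat\theta$ its least squares estimate. By Lemma 1(a), $\hat\theta-\theta=O_{\mathbb P}(n^{-1/2})$ and $|\tilde y|^2=|\varepsilon|^2+O_{\mathbb P}(1)$. On $\Omega_n$ we have $(I-\mathsf H_b)\tilde y=(I-\mathsf H_b)\varepsilon$. So $D_n(b)$ changes by an $O_{\mathbb P}(1)$ variable that does not depend on $b$, and $J_n(b)$ changes by $O_{\mathbb P}(\sqrt b)$ uniformly. This is dominated by the term $b^{1/4}$ of Lemma 4.

Each $\hat\Lambda_a$ changes by at most $|\hat\theta-\theta|+|\hat\theta-\theta|^2$ times a variable with $\mathcal L^2$ norm $O(\nu)$. Hence $\hat\sigma$ changes by $O_{\mathbb P}(n^{-1/4})$. The proofs of Theorems 1(i) and 2 and of part (i) therefore still apply. ∎

**Proof of Theorem 4.** Let $\kappa_n=\sqrt{\log\log n}$ and $b=(\kappa_n/n)^{2/(4s+1)}$, so that $nb^{2s+1/2}=\kappa_n$. Since $s>1/2$, this bandwidth eventually lies in the range of the test, and
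$$\omega\to0,\qquad n^{1/4}b^s\to0,\qquad\sqrt n\,b^s\to\infty .$$
All estimates below are uniform over the functions $f$ in the statement.

The difference between $|f|_n$ and $(\int|f|^2)^{1/2}$ is $O(n^{-\min(s,1)})=o(b^s)$. Hence $\vartheta=|f|_n/b^s$ is at least $A/2$ for large $n$. We take $A\ge2$.

Let $D_n^0$ be the statistic computed from $\varepsilon$ alone. Then $D_n(b)=D_n^0(b)+|F|^2+2\varepsilon^\top F-\Xi(b)$. By Lemma 4, $\sqrt b\,\{D_n^0(b)-\omega^2D_n^0(b_0)\}=O_{\mathbb P}(1)$. So the numerator of $\hat J_n(b)$ is
$$\sqrt b\,(1-\omega^2)(|F|^2+2\varepsilon^\top F)-\sqrt b\,\Xi(b)+\omega\sqrt{b_0}\,\Xi(b_0)+O_{\mathbb P}(1).\tag{17}$$

By (C2), Lemma 1(a) and $\sup|f|\le R$,
$$|F|^2+2\varepsilon^\top F\ge cn|f|_n^2-O_{\mathbb P}(\sqrt n\,|f|_n).$$
Since $s>1/2$, Lemma 7 gives $\sqrt b\,\Xi(b)\le C\kappa_n+o_{\mathbb P}(1)$ and $\sqrt{b_0}\,\Xi(b_0)=o_{\mathbb P}(1)$. Hence, with probability tending to one, (17) is at least $(c\vartheta^2-C)\kappa_n$, where $c$ and $C$ do not depend on $A$.

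By Lemma 8, $\hat\sigma\le2\sigma\vartheta$ with probability tending to one. For $A$ large enough, it follows that $\mathbb P_f\{\hat J_n(b)\ge2\kappa_n\}\to1$. By (15), $q_\alpha(\ell_n)/\kappa_n\to\sqrt2$. This proves the theorem. ∎
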